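\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}
\title{Upper bounds for $|L(1,\chi)|$ beyond the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How large can $|L(1,\chi)|$ be for a character $\chi$ of conductor $M$? Littlewood \cite{Li} showed that the Generalized Riemann Hypothesis gives
\begin{equation}\label{Lit}
|L(1,\chi)|\le (2e^\gamma+o(1))\log\log M .
\end{equation}
Values as large as $(e^\gamma+o(1))\log\log M$ do occur, and are expected to be the largest (see \cite{MV,GS3}). Unconditional work long concerned the constant $c$ in the much weaker bound $(c+o(1))\log M$, as in the paper \cite{GS} of Granville and Soundararajan. That gap has now essentially closed: a zero-free half-plane was obtained in \cite{OA}, and a proof of the Generalized Riemann Hypothesis has been announced by Alp\"oge (see Liu \cite{Liu}). We use neither result. What remains is the factor $2$ in \eqref{Lit}, which comes from the primes between $\log M$ and $(\log M)^2$. The Riemann Hypothesis gives no cancellation among these primes.

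The same factor appears over $\F_q(T)$, where the Riemann Hypothesis is Weil's theorem. In this paper we remove it, up to an arbitrarily small error, for every member of certain large families of Artin--Schreier characters.

Let $q$ be a power of a prime $p$, on which implied constants may depend, and put $e(x)=e^{2\pi ix}$. Let $f\in\F_q[T]$ have degree $n$ prime to $p$. For a monic irreducible $P$ of degree $m$ with a root $\alpha$, put $|P|=q^m$ and $\chi_f(P)=e(\Tr_{\F_{q^m}/\F_p}f(\alpha)/p)$. This is a character of order $p$ whose conductor has norm $q^{n+1}$. Set
\[
L(s,\chi_f)=\prod_P(1-\chi_f(P)|P|^{-s})^{-1}.
\]
The analogue of \eqref{Lit} is $|L(1,\chi_f)|\le(2e^\gamma+o(1))\log_q n$.

We need a mild condition on the base $p$ digits of $n$. Write $\|x\|$ for the distance from $x$ to the nearest integer. Call $n$ \emph{typical} if $p\nmid n$ and
\begin{equation}\label{typ}
\|hn/p^c\|\ge(\log n)^{-5}
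\end{equation}
for all integers $h,c$ with $1\le h\le\log n$ and $(\log n)^5\le p^c\le n$. Almost all integers prime to $p$ are typical (Lemma 1). For $R\ge3$ let $D$ be the least common multiple of $p-1,p^2-1,\dots,p^R-1$. For $n\equiv1\pmod D$ let $\mathcal F_R(n)$ be the set of polynomials in $\F_q[T]$ of degree $n$ that have the form $Tg(T^D)$. It has at least $q^{(n-1)/D}$ members.

\begin{corollary}
Fix $q$ and $R\ge 3$, and put $\ep_R=(\log\log R/\log R)^{1/2}$. For all large typical $n\equiv1\pmod D$,
\[
\max_{f\in\mathcal F_R(n)}|L(1,\chi_f)|=(e^\gamma+O(\ep_R))\log_q n .
\]
\end{corollary}

When $p=2$ the characters are quadratic, and $q^{(n-1)/2}L(1,\chi_f)$ is the class number of the hyperelliptic curve $Y^2+Y=f(T)$. So the Corollary determines the largest class number in these families to within a factor $1+O(\ep_R)$.

The Corollary holds because the $L$-value is governed by an Euler product of the conjectured length. Define
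\[
\Delta(f)=\sup_{t\in\mathbb R}\Big|\log L(1+it,\chi_f)+\sum_{|P|\le n}\log\Big(1-\frac{\chi_f(P)}{|P|^{1+it}}\Big)\Big| .
\]

\begin{theorem}
Fix $q$ and $R\ge3$. If $n$ is large and typical, then $\Delta(f)\ll\ep_R$ for every $f\in\mathcal F_R(n)$.
\end{theorem}

Theorem 3 of \cite{GS} bounds the geometric mean of $|L(1,\chi)|$ over the conjugates of a character of large order. In the same spirit, if we average over a large group of characters, of size independent of $n$, then we need no assumption on the shape of $f$.

\begin{theorem}
Fix $d=p^r$ with $r\ge3$, and a power $q$ of $d$. If $n$ is large and typical, then every $f\in\F_q[T]$ of degree $n$ satisfies
\[
\frac1{d-1}\sum_{c\in\F_d^*}\Delta(cf)\ll\frac{\log\log r}{\log r}.
\]
Consequently, if $h_f$ is the class number of the curve $Y^d-Y=f(T)$ over $\F_q$, and $\mathfrak g=(d-1)(n-1)/2$ is its genus, then
\[
\max_{\deg f=n}\Big(\frac{h_f}{q^{\mathfrak g}}\Big)^{1/(d-1)}
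=\Big(e^\gamma+O\Big(\frac{\log\log r}{\log r}\Big)\Big)\log_q n .
\]
\end{theorem}

Both theorems rest on the following estimate. Weil's bound says nothing about a polynomial of degree $n$ on a field with fewer than $n^2$ elements. We need only $n^{1+\ep}$ elements.

\begin{theorem}
There is a constant $C=C(p)$ with the following property. Let $0<\ep\le\frac12$, and let $n\ge n_0(p,\ep)$ be typical. Let $\F_d\subset\F_Q$, where $d=p^r$, $r\ge\ep^{-C/\ep}$ and $Q\ge n^{1+\ep}$. Then for every $f\in\F_Q[x]$ of degree $n$ and every $\beta\in\F_d$,
\[
\#\{x\in\F_Q:\ \Tr_{\F_Q/\F_d}f(x)=\beta\}\le\ep^2Q .
\]
\end{theorem}

The exponent $1+\ep$ cannot be replaced by $1$, since $f$ might then be a multiple of $x^Q-x$. Some condition on the digits of $n$ is also needed. Indeed, if $Q=p^{Ka}$, $r\mid a$, and $c\in\F_Q^*$ has trace $0$ to $\F_{p^a}$, then $cx^{(Q-1)/(p^a-1)}$ has degree at most $2Q^{1-1/K}$ and its trace to $\F_d$ vanishes identically.

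Weil's bound for Artin--Schreier curves has been sharpened by Rojas-Le\'on and Wan \cite{RW} and by Cramer and Xing \cite{CX}. For degrees far beyond $\sqrt Q$, the closest results that we know require either that few monomials have large degree (Bourgain and Chang \cite{BC}, Kaufman and Lovett \cite{KL}), or that $f$ have a multiplicative symmetry of order exceeding $\sqrt Q$ (Wan and Wang \cite{WW}). For the distribution and large values of $L(1,\chi)$ over $\F_q(T)$, see Lumley \cite{Lu}. We have not found in the literature an upper bound with the conjectured constant for every member of a comparable family.

To prove Theorem 3 we substitute $x=\lambda a_1^{\xi_1}\cdots a_K^{\xi_K}$. The exponents $\xi_j$ are chosen so that the terms of high degree in the trace affect only a small proportion of the monomials in $a_1,\dots,a_K$. The other monomials yield a nonzero determinant of small degree in $\lambda$, which would have too many zeros if the trace took one value often. Counting zeros through the rank of a matrix of Fourier coefficients is the idea behind the bounds of Roos \cite{Ro} and of van Lint and Wilson \cite{LW} for cyclic codes. Playing the degree of a determinant against its coranks is a device familiar from Polishchuk and Spielman \cite{PS}.

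We do not remove the factor $2$ over $\mathbb Q$, nor for an arbitrary single character over $\F_q(T)$. The method uses the additive nature of Artin--Schreier characters.

Lastly we settle a question left open in \cite{GS}. Let $\gamma_k(A)$ be the largest possible limit, as $X\to\infty$, of $|\sum_{n\le X}F(n)/n|/\log X$. Here $F=F_X$ is completely multiplicative, its values are $k$th roots of unity or $0$, and
\begin{equation}\label{all}
\sum_{n\le x}F(n)^j=o(x)\qquad(1\le j<k,\quad X\le x\le X^A).
\end{equation}
Put $\gamma_k=\lim_{A\to\infty}\gamma_k(A)$. Granville and Soundararajan conjectured that $\gamma_k\to0$, and suspected that $\gamma_k$ has size $\log\log k/\log k$. This is false.

\begin{theorem}
We have $\gamma_k\ge1/20$ for every $k\ge2$.
\end{theorem}

\section{Preliminaries}

\begin{lemma}
The number of $n\le x$ that are prime to $p$ but not typical is $O(x/(\log x)^2)$. If $n$ is large and typical, and $(\log n)^5\le p^c\le n$, then the points $wn/p^c$ with $1\le w\le(\log n)^5$ meet every arc of $\mathbb R/\mathbb Z$ of length $4/\log n$.
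\end{lemma}

\begin{proof}
The proportion of residues $n \pmod{p^c}$ with $\|hn/p^c\|<\delta$ is at most $2\delta+h/p^c$. So for given $h$ and $c$, \eqref{typ} fails for $O(hx/(\log x)^5)$ integers $n\in(x/2,x]$. Summing over $h\le\log x$, over $O(\log x)$ values of $c$, and over dyadic ranges gives the first claim.

Put $\theta=n/p^c$ and $H=(\log n)^5$. Dirichlet's theorem gives coprime $a,h$ with $1\le h\le H$ and $|h\theta-a|<1/H$. By \eqref{typ} we have $h>\log n$. For $1\le w\le h$ the point $w\theta$ is within $1/h$ of $wa/h$, and these fractions run over all multiples of $1/h$ modulo $1$. The second claim follows.
\end{proof}

Put $y=\log_qn$, and for $f\in\F_{q^m}[x]$ write
\[
S_m(f)=\sum_{x\in\F_{q^m}}e\big(\Tr_{\F_{q^m}/\F_p}f(x)/p\big).
\]

\begin{lemma}
If $f\in\F_q[T]$ has degree $n$ prime to $p$, then
\[
\Delta(f)\le\sum_{y<m\le3y}\frac{|S_m(f)|}{mq^m}+O(n^{-1/2}).
\]
Moreover $\prod_{|P|\le n}(1-1/|P|)^{-1}\sim e^\gamma y$ as $y\to\infty$.
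\end{lemma}

\begin{proof}
Weil's bound \cite{We} is $|S_m(f)|\le(n-1)q^{m/2}$. Hence
\[
\log L(s,\chi_f)=\sum_{m\ge1}\frac{S_m(f)}{mq^{ms}}
\]
for $\operatorname{Re}s>\frac12$, and on $\operatorname{Re}s=1$ the terms $m>3y$ contribute $O(n^{-1/2})$. The terms $m\le y$ differ from the logarithm of the Euler product over $|P|\le n$ only by proper prime powers of degree exceeding $y$. These contribute $\ll\sum_{m>y}q^{-m/2}\ll n^{-1/2}$, which proves the first claim. The same comparison for the trivial character shows that the product in the second claim is $\exp(\sum_{m\le y}1/m+o(1))$.
\end{proof}

\section{Beyond Weil's bound: Proof of Theorem 3}

Put $K=\lfloor3+2/\ep\rfloor$. Let $B=p^s$ be the least power of $p$ with $B\ge4K/\ep^2$, and put
\[
r_0=s(B^K+2).
\]
For a suitable $C=C(p)$ we have $r_0\le\ep^{-C/\ep}\le r$. The numbers $K,B,s,r_0$ depend only on $p$ and $\ep$, and $n$ is large in terms of them. Write
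\[
Q=p^\mu,\qquad N=Q-1,\qquad Z=Q/B,
\]
and let $\langle z\rangle$ be the least non-negative residue of $z \pmod N$. If we write $\langle z\rangle$ with $\mu$ digits in base $p$, then $\langle pz\rangle$ is obtained by moving the leading digit to the end.

\subsection*{3a. The choice of exponents}

\begin{lemma}
There are integers $\xi_1,\dots,\xi_K\ge0$ with the following properties.

\textup{(i)} For each integer $\nu\in[r_0,\mu)$ there is a $j$ with $\langle p^\nu\xi_j\rangle\le Z/n$.

\textup{(ii)} For each $\kappa\in\{0,\dots,B-1\}^K$ there is an integer $i\in[0,r_0)$ with
\[
\kappa_jZ\le\langle np^i\xi_j\rangle<(\kappa_j+1)Z\qquad(1\le j\le K).
\]
\end{lemma}

\begin{proof}
Define $\ell$ by $p^{\ell-1}\le n<p^\ell$. Let $b$ be the least integer with $p^b\ge(\log n)^5$, and put $G=\mu-\ell-b-s$. Since $\mu\ge(1+\ep)(\ell-1)$ and $n$ is large,
\[
G\ge\ep\ell/2>b+s,\qquad r_0\le b<\ell .
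\]
Consider the integers $r_0$, $\ell-1$ and $\ell+b+s=\mu-G$, together with the positive multiples of $G$ up to $\ell-1$. There are at most $K$ of them. List them as $c_1,\dots,c_K$, with repetitions if necessary. The intervals $[c_j,c_j+G)$ cover $[r_0,\mu)$.

We claim that for each $c$ in this list, and each integer $A$ with $0\le A<p^{r_0-2s}$, there is an integer $w\in[0,p^b]$ for which the fractional part of $wn/p^c$ satisfies
\begin{equation}\label{dig}
\frac A{p^{r_0}}\le\Big\{\frac{wn}{p^c}\Big\}<\frac{A+1}{p^{r_0}} .
\end{equation}
If $c=r_0$, solve $wn\equiv A\pmod{p^{r_0}}$, which is possible since $p\nmid n$. If $c=\ell+b+s$, then as $w$ goes from $0$ to $p^b$ the numbers $wn/p^c$ increase in steps smaller than $p^{-r_0}$. They start at $0$ and end at $n/p^{\ell+s}\in[p^{-2s},1)$, so one of them satisfies \eqref{dig}. In all other cases $b\le c\le\ell-1$, and Lemma 1 applies because $4/\log n<p^{-r_0}$. This proves the claim.

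List the vectors $\kappa$ as $\kappa^{(1)},\dots,\kappa^{(B^K)}$. Let $A_j$ be the integer whose digits in base $B$, from the left, are
\[
0,\ 0,\ \kappa_j^{(1)},\ \dots,\ \kappa_j^{(B^K)}.
\]
This string has $r_0$ digits in base $p$, and $A_j<p^{r_0-2s}$. Choose $w_j$ satisfying \eqref{dig} for $c_j$ and $A_j$, and put $\xi_j=w_jp^{\mu-c_j}$.

If $c_j\le\nu<c_j+G$, then $p^\nu\xi_j\equiv w_jp^{\nu-c_j}\pmod N$, and
\[
w_jp^{\nu-c_j}\le p^{b+G}=Z/p^\ell\le Z/n .
\]
This proves (i).

Next, $nw_j<N$, so $\langle n\xi_j\rangle$ is obtained by moving the last $c_j$ digits of $nw_j$ to the front. By \eqref{dig} its first $r_0$ digits are those of $A_j$. For $1\le h\le B^K$ take $i=s(h+1)<r_0$. Then the first $s$ digits of $\langle np^i\xi_j\rangle$ form the number $\kappa_j^{(h)}$, for every $j$. This proves (ii).
\end{proof}

\subsection*{3b. The determinant}

Let $\mathcal X$ be the set of $x\in\F_Q^*$ with $\Tr_{\F_Q/\F_d}f(x)=\beta$. Raising this equation to the power $p^i$ shows that, for $0\le i<r_0$, the polynomial
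\[
H_i(x)=f(x)^{p^i}+E_i(x),\qquad
E_i(x)=\sum_{\substack{r\le\nu<\mu\\ \nu\equiv i\ (\mathrm{mod}\ r)}}f(x)^{p^\nu}-\beta^{p^i},
\]
vanishes on $\mathcal X$. Each non-constant monomial of $E_i$ has the form $x^{wp^\nu}$ with $w\le n$ and $r_0\le\nu<\mu$.

We work in the ring $\F_Q[a_1,\dots,a_K]/(a_1^N-1,\dots,a_K^N-1)$, which is the ring of all $\F_Q$-valued functions on $(\F_Q^*)^K$. The monomials $a^v=a_1^{v_1}\cdots a_K^{v_K}$ with $0\le v_j<N$ form a basis. Put
\[
\mathcal V=\{v\in\mathbb Z^K:\ 3Z\le v_j<N\text{ for all }j\},
\]
so that
\begin{equation}\label{size}
|\mathcal V|=(N-3Z)^K\ge N^K-3KZN^{K-1}.
\end{equation}
For $v\in\mathcal V$ apply Lemma 3(ii) with $\kappa_j=\lfloor v_j/Z\rfloor-1$. We obtain $i(v)<r_0$ such that the vector $u(v)$ with coordinates
\[
u_j(v)=v_j-\langle np^{i(v)}\xi_j\rangle
\]
has $0<u_j(v)<2Z$ for all $j$. Let $\lambda$ be an indeterminate, and set
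\[
\Phi_v(\lambda,a)=a^{u(v)}H_{i(v)}(\lambda a^\xi).
\]
Let $\mathbf M(\lambda)$ be the $\mathcal V\times\mathcal V$ matrix over $\F_Q[\lambda]$ whose $(v',v)$ entry is the coefficient of $a^{v'}$ in $\Phi_v$.

\begin{lemma}
The polynomial $\det\mathbf M(\lambda)$ is nonzero, and has degree at most $np^{r_0}N^K$.
\end{lemma}

\begin{proof}
Fix $v$, and write $i=i(v)$ and $u=u(v)$. Given a monomial $x^{wp^\nu}$ of $E_i$, choose $j$ by Lemma 3(i). In the corresponding term of $\Phi_v$, the exponent of $a_j$ is congruent modulo $N$ to
\[
u_j+w\langle p^\nu\xi_j\rangle\in[0,3Z).
\]
So this term contributes nothing to $\mathbf M$. Nor does the constant term of $E_i$, since $u\notin\mathcal V$.

Column $v$ therefore comes entirely from $a^uf(\lambda a^\xi)^{p^i}$, and its entries have degree at most $np^i$ in $\lambda$. If $f_n$ is the leading coefficient of $f$, the term of degree $np^i$ is
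\[
f_n^{p^i}\lambda^{np^i}a^{u+np^i\xi}=f_n^{p^i}\lambda^{np^i}a^v .
\]
Thus in each column the diagonal entry has larger degree than every other entry. It follows that $\det\mathbf M$ is nonzero, of degree exactly $\sum_{v\in\mathcal V}np^{i(v)}$.
\end{proof}

\subsection*{3c. Counting zeros}

For $\lambda_0\in\F_Q^*$ let $z(\lambda_0)$ be the number of $a\in(\F_Q^*)^K$ with $\lambda_0a^\xi\in\mathcal X$. Summing over $\lambda_0$ first gives
\[
\sum_{\lambda_0\in\F_Q^*}z(\lambda_0)=N^K|\mathcal X| .
\]
The functions $\Phi_v(\lambda_0,\cdot)$ all vanish at these $z(\lambda_0)$ points, so they span a space of dimension at most $N^K-z(\lambda_0)$. This also bounds the rank of $\mathbf M(\lambda_0)$.

If $\mathbf M(\lambda_0)$ has corank $k$, then constant column operations make $k$ columns of $\mathbf M(\lambda)$ divisible by $\lambda-\lambda_0$. So by \eqref{size}, the order of vanishing of $\det\mathbf M$ at $\lambda_0$ is at least
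\[
|\mathcal V|-N^K+z(\lambda_0)\ge z(\lambda_0)-3KZN^{K-1}.
\]
Summing over the $N$ values of $\lambda_0$ and using Lemma 4, we find that
\[
N^K|\mathcal X|-3KZN^K\le np^{r_0}N^K .
\]
Allowing for $x=0$, the set in Theorem 3 has at most
\[
\frac{3K}{B}Q+np^{r_0}+1\le\frac34\ep^2Q+np^{r_0}+1
\]
elements. This is at most $\ep^2Q$, since $Q\ge n^{1+\ep}$ and $n$ is large. \qed

\section{Short Euler products: Proofs of Theorems 1 and 2}

Suppose that $Q=q^m$ and that the hypotheses of Theorem 3 hold. Let $X_\beta$ be the number of solutions counted there. For $c\in\F_d$ we have
\[
S_m(cf)=\sum_{\beta\in\F_d} X_\beta\,e(\Tr_{\F_d/\F_p}(c\beta)/p),
\]
and so by orthogonality
\[
\frac1d\sum_{c\in\F_d}|S_m(cf)|^2=\sum_\beta X_\beta^2\le\ep^2Q^2 .
\]
The term $c=0$ is the largest, so omitting it does not increase the mean. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mean}
\frac1{d-1}\sum_{c\in\F_d^*}|S_m(cf)|\le\ep q^m .
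\end{equation}
Lemma 2 always gives $\Delta(f)\ll1$ for large $n$. We may therefore assume below that $R$ and $r$ are large.

\begin{proof}[Proof of Theorem 1]
Take $\ep=\ep_R$ and $R_0=\ep^{-C/\ep}$, so that $\log R_0\ll\ep\log R$. Call $m$ \emph{good} if it has a prime factor $r\in[R_0,R]$.

Let $m\ge(1+\ep)y$ be good, and put $d=p^r$ for such an $r$. Then $\F_d\subset\F_{q^m}$ and $q^m\ge n^{1+\ep}$, so \eqref{mean} holds. Since $d-1$ divides $D$, we have $f(cx)=cf(x)$ for all $c\in\F_d^*$. Hence $S_m(cf)=S_m(f)$, and \eqref{mean} becomes
\[
|S_m(f)|\le\ep q^m .
\]
The integers that are not good form a periodic set, which does not depend on $n$. By Mertens' theorem its density is $\ll\log R_0/\log R\ll\ep$. For these $m$, and for $y<m<(1+\ep)y$, we use $|S_m(f)|\le q^m$. For large $n$, each of the three kinds of $m$ contributes $O(\ep)$ to the sum in Lemma 2.
\end{proof}

\begin{proof}[Proof of the Corollary]
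Theorem 1 and Lemma 2 give
\[
|L(1,\chi_f)|\le e^{\Delta(f)}\prod_{|P|\le n}(1-1/|P|)^{-1}\le(e^\gamma+O(\ep_R))y .
\]
For the lower bound let $m_0=\lfloor\log_q((n-1)/(2D))\rfloor$, and take
\[
f(T)=T^{1+jD}\prod_{m\le m_0}\big(T^{D(q^m-1)}-1\big),
\]
with $j\ge0$ chosen to make the degree $n$. Then $f\in\mathcal F_R(n)$, and $f$ vanishes on $\F_{q^m}$ for all $m\le m_0$. So $\chi_f(P)=1$ whenever $\deg P\le m_0$. Since $m_0\sim y$, the Euler product over $|P|\le n$ is $\sim e^\gamma y$. Another application of Theorem 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Take $\ep=C'\log\log r/\log r$, with $C'=C'(p)$ so large that $\ep^{-C/\ep}\le r$. Since $\F_d\subset\F_q$, the bound \eqref{mean} holds for every $m\ge(1+\ep)y$. Apply Lemma 2 to each $cf$ and average over $c$, estimating the terms $m<(1+\ep)y$ trivially. This gives the first assertion.

The numerator of the zeta function of $Y^d-Y=f(T)$ is $\prod_{c\in\F_d^*}L(s,\chi_{cf})$. By the functional equation,
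\[
h_f=q^{\mathfrak g}\prod_{c\in\F_d^*}L(1,\chi_{cf}).
\]
The upper bound for $h_f$ now follows as in the Corollary. For the lower bound take $f=T^j\prod_{m\le y-1}(T^{q^m}-T)$, with $j\ge0$ chosen to make the degree $n$. Then $\chi_{cf}(P)=1$ for all $c$ whenever $\deg P\le y-1$, and we apply the first assertion again.
\end{proof}

\section{Integral equations: Proof of Theorem 4}

In this section $p$ runs over the rational primes. Fix $k$ and put $a=1/(10k)$. Let $\chi$ be measurable with $|\chi|\le1$ and $\chi=1$ on $[0,a]$. The equation
\begin{equation}\label{int}
u\sigma(u)=\int_0^u\sigma(u-t)\chi(t)\,dt,\qquad\sigma=1\text{ on }[0,a],
\end{equation}
has a unique continuous solution, and $|\sigma|\le1$. We use two results of \cite{GS2}, which are restated in \cite[\S6]{GS}, after rescaling the variable.

The first is \cite[Proposition 1]{GS2}. Let $F$ be multiplicative with $|F|\le1$ and $F(n)=1$ for $n\le X^a$, and put
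\[
\chi_F(t)=\sum_{p\le X^t}F(p)\log p\Big/\sum_{p\le X^t}\log p\qquad(t>a).
\]
Then the corresponding solution satisfies
\begin{equation}\label{tr}
X^{-u}\sum_{n\le X^u}F(n)=\sigma(u)+O_{k,A}(1/\log X)\qquad(a\le u\le A).
\end{equation}

The second is \cite[Lemma 3.4]{GS2}. If $\sigma,\hat\sigma$ correspond to $\chi,\hat\chi$, then
\begin{equation}\label{pert}
\sigma(u)=\hat\sigma(u)+\sum_{h\ge1}\frac1{h!}\int_{\substack{t_1,\dots,t_h\ge a\\t_1+\dots+t_h\le u}}\hat\sigma\Big(u-\sum_it_i\Big)\prod_{i=1}^h\frac{\chi(t_i)-\hat\chi(t_i)}{t_i}\,dt_i .
\end{equation}
In particular, if $\chi\ge\hat\chi$ and $\hat\sigma\ge0$ then $\sigma\ge\hat\sigma$. The indicator function of $[0,\tau]$ has solution $\rho(u/\tau)$, where $\rho$ is Dickman's function.

Represent $j\in\mathbb Z/k\mathbb Z$ by an integer with $|j|\le k/2$. Put $J=J(t)=\min(k,\lceil1/(10t)\rceil)$ and $I=\{1,\dots,J\}\subset\mathbb Z/k\mathbb Z$, and define
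\[
\varphi_j(t)=\frac{|I\cap(I+j)|}{J}=\Big(1-\frac{|j|}J\Big)_++\Big(1-\frac{k-|j|}J\Big)_+ .
\]
For $j\ne0$ put $\tau_j=1/(10|j|)$. Then $\varphi_j$ is a non-increasing step function. It equals $1$ on $[0,a]$, vanishes for $t\ge\tau_j$, and satisfies $\varphi_j(t)\ge1-t/\tau_j$.

\begin{lemma}
For each $j\ne0$ there is a real, piecewise continuous function $\chi_j=\chi_{-j}$ with
\[
\chi_j(t)=\varphi_j(t)\quad(t\le\tfrac12),\qquad|\chi_j(t)|\le6\rho(5|j|-1)\quad(t>\tfrac12),
\]
whose solution $\sigma_j$ vanishes for $u\ge1$ and satisfies $\sigma_j(u)\ge(1-u/\tau_j)_+$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_j$, and let $\hat\sigma$ be the solution for $\varphi_j$. By \eqref{pert},
\[
0<\rho(u/a)\le\hat\sigma(u)\le\rho(u/\tau).
\]
From \eqref{int} we get $u(1-\hat\sigma(u))\le\int_0^u(1-\hat\sigma(v))\,dv+u^2/(2\tau)$. So the finite number $W=\sup_u(1-\hat\sigma(u))/u$ satisfies $W\le W/2+1/(2\tau)$. Hence $\hat\sigma(u)\ge1-u/\tau$.

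Put $\delta=2\rho(1/\tau-1)$. Let $\chi$ equal $\varphi_j$ for $t\le\frac12$ and $-\delta$ for $t>\frac12$, and let $\sigma$ be its solution. Then $\sigma=\hat\sigma$ on $[0,\frac12]$, and by \eqref{pert}
\[
\sigma(u)=\hat\sigma(u)-\delta\int_{1/2}^u\hat\sigma(u-t)\frac{dt}t\qquad(\tfrac12\le u\le1).
\]
At $u=1$ the integral is at least $\tau/2$, while $\hat\sigma(1)\le\tau\rho(1/\tau-1)$ by \eqref{int}. So $\sigma(1)\le0$, and $\sigma$ has a first zero $U\in(\frac12,1]$.

If $\chi$ drops by $d_\nu\ge0$ at the points $t_\nu$, then differentiating \eqref{int} gives $u\sigma'(u)=-\sum_{t_\nu<u}d_\nu\sigma(u-t_\nu)$. Thus $-\sigma'$ is a probability density on $[a,U]$. Let $V$ be a random variable with this density, so that $\mathbb P(V>v)=\sigma(v)$ for $v\le U$. Following the proof of \cite[Proposition 2]{GS}, define $\chi_j=\chi$ on $[0,U]$ and, recursively,
\[
\chi_j(t)=\mathbb E\,\chi_j(t-V)\qquad(t>U).
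\]
Then $-\delta\le\chi_j\le1$, and $\chi_j$ is continuous for $t>U$. For $u\ge U$ consider
\[
\int_0^U\sigma(v)\chi_j(u-v)\,dv=\mathbb E\int_{u-V}^u\chi_j(t)\,dt .
\]
Its derivative is zero, and at $u=U$ it equals $U\sigma(U)=0$. So the solution $\sigma_j$ for $\chi_j$ equals $\sigma$ on $[0,U]$ and $0$ thereafter. This gives both claims about $\sigma_j$.

It remains to bound $\chi_j(t)$ from above for $t>U$. Put $\eta=\rho(5|j|-1)$, and note that $\delta\le2\eta$. For $t>U$ we have
\[
\mathbb P(t-V\le\tau)\le\sigma(U-\tau)\le\hat\sigma(U-\tau)\le\eta .
\]
Also $\chi_j\le0$ on $(\tau,U]$, and $\mathbb P(V\le\tau/2)\le\frac12$. Let $M_1$ and $M_2$ be the suprema of $\max(\chi_j,0)$ on $(U,U+\tau/2]$ and $(U+\tau/2,U+\tau]$. The recursion gives
\[
M_1\le\eta+M_1/2,\qquad M_2\le\eta+M_1+M_2/2 ,
\]
so both are at most $6\eta$. For $t>U+\tau$, the value $\chi_j(t)$ is an average of values on $(\tau,t-a]$. By induction it too is at most $6\eta$.
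\end{proof}

\begin{proof}[Proof of Theorem 4]
Put $\chi_0=1$, and for $l\in\mathbb Z/k\mathbb Z$ define
\[
\pi_t(l)=\frac1k\sum_{j \bmod k}\chi_j(t)e(-jl/k).
\]
These numbers are real and sum to $1$. For $t\le\frac12$ they equal $|\sum_{i\in I}e(il/k)|^2/(kJ)$, which is non-negative. For $t>\frac12$ they are positive, because $\rho(m)\le1/m!$ for integers $m\ge0$ and so
\[
\sum_{j\ne0}|\chi_j(t)|\le12\sum_{j\ge1}\frac1{(5j-1)!}<1 .
\]

Choose the values $F(p)$ independently, taking $F(p)=e(l/k)$ with probability $\pi_t(l)$, where $t=\log p/\log X$. Extend $F$ completely multiplicatively. Then $F(p)=1$ for $p\le X^a$, and $\mathbb E\,F(p)^j=\chi_j(t)$. At each point $t>a$ where $\chi_j$ is continuous, the mean of $\chi_{F^j}(t)$ tends to $\chi_j(t)$ as $X\to\infty$, and its variance tends to $0$. Hence, given $A$, we can choose $F=F_X$ so that
\[
\sum_{j=1}^{k-1}\int_a^A|\chi_{F^j}(t)-\chi_j(t)|\,dt=o(1).
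\]
By \eqref{tr} and \eqref{pert}, it follows that $X^{-u}\sum_{n\le X^u}F(n)^j=\sigma_j(u)+o(1)$ uniformly for $a\le u\le A$. Since $\sigma_j(u)=0$ for $u\ge1$, condition \eqref{all} holds. Finally, partial summation gives
\[
\lim_{X\to\infty}\frac1{\log X}\sum_{n\le X}\frac{F(n)}n=\int_0^1\sigma_1(u)\,du\ge\int_0^{1/10}(1-10u)\,du=\frac1{20}.
\]
As $A$ was arbitrary, $\gamma_k\ge1/20$.
\end{proof}

\end{document}
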